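\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Pro}{Proposition}
\newtheorem{Cor}{Corollary}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\A{\mathcal A}
\def\G{\mathcal G}
\def\a{\alpha}
\def\one{\mathbf 1}
\def\cqfd{\hfill$\Box$\medskip}

\title{\bf The sharp constant of distortion mismatch in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graf, Luschgy and Pag\`es bounded the normalized $L^s$-distortion of $L^r$-optimal quantizers of a distribution $P$ on $\R^d$ from below by a constant $Q_{r,s}(P)$, and conjectured that this constant is the limit. We prove that the conjectured value is correct up to the factor $1+s(s-r)/d^2$, for every norm, every dimension and $r<s<r+d$, under the usual moment assumption. We then identify the constant as $d\to\infty$ for a large class of smooth norms, which contains all subspaces of $L_p$ and of the Schatten classes, $1<p<\infty$. For these norms no codebook beats a random one at order $1/d$, and the suitably rescaled error of optimal quantizers is asymptotically exponential, whatever the exponent $r$.
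\end{abstract}

\noindent{\em Key words: Optimal quantization, distortion mismatch, Zador's constant, partial covering, smooth norms.}

\smallskip
\noindent{\em Mathematics Subject Classification: 60E99, 94A29, 52C17, 46B07.}

\section{Introduction}

Let $P$ be a probability measure on $(\R^d,\|\cdot\|)$ and let $r>0$. The $n$th quantization error of order $r$ is defined by
\[
e_{n,r}(P)^r=\inf_{{\rm card}\,\a\le n}\int d(x,\a)^r\,dP(x),\qquad d(x,\a)=\min_{a\in\a}\|x-a\|.
\]
A minimizer is an {\em $L^r$-optimal $n$-quantizer}. For a sequence $(\a_n)$ with ${\rm card}\,\a_n\le n$ and for $s>0$, put
\[
D_{n,s}=n^{s/d}\int d(x,\a_n)^s\,dP(x).
\]
Throughout the paper, $P$ has a finite moment of some order greater than $r$ and a non-zero absolutely continuous part $P^a=f.\lambda_d$. We set
\[
f_r=\frac{f^{d/(d+r)}}{\int f^{d/(d+r)}d\lambda_d},\qquad I_{r,s}=\int f_r^{-s/d}dP^a,\qquad J_{s,d}=\inf_{n\ge1}n^{s/d}e_{n,s}(U([0,1]^d))^s .
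\]
Two classical facts will be used (see~\cite{GL}).

\smallskip
-- Zador's Theorem: $n^{r/d}e_{n,r}(P)^r\to J_{r,d}I_{r,r}\in(0,\infty)$. A sequence $(\a_n)$ for which $D_{n,r}$ has this limit is {\em asymptotically $L^r$-optimal}.

\smallskip
-- The empirical measure theorem: for such a sequence, $\frac1n\sum_{a\in\a_n}\delta_a$ converges weakly to $f_r.\lambda_d$.

\medskip
The distortion mismatch problem asks for the behaviour of $D_{n,s}$ when the $\a_n$ are $L^r$-optimal and $s>r$. It arises in numerical probability, where grids are optimized for $r=2$ while Taylor remainders involve higher moments. Graf, Luschgy and Pag\`es~\cite{GLP} proved that
\begin{equation}\label{low}
\liminf_nD_{n,s}\ge Q_{r,s}(P):=J_{s,d}\,I_{r,s}.
\end{equation}
They conjectured that $D_{n,s}\to Q_{r,s}(P)$, and verified this for positive Lipschitz densities on a compact interval. They also gave conditions under which $D_{n,s}$ is bounded, which Pag\`es and Sagna~\cite{PS} replaced by a moment assumption. These upper bounds give the order of convergence, but their constants grow exponentially with the dimension.

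Our first aim is an upper bound which nearly matches~(\ref{low}). We prove that, for {\em every} norm,
\begin{equation}\label{main}
\limsup_nD_{n,s}\le\Big(1+\frac{s(s-r)}{d^2}\Big)Q_{r,s}(P),\qquad r<s<r+d .
\end{equation}
For $r=2$, $s=3$ and $d=10$, the conjectured value is thus correct to within $3\%$.

Our second aim is to compute the constant. If $\kappa$ is the volume of the unit ball, the classical bounds (see~\cite{Z,GL}) read
\begin{equation}\label{zador}
\frac1{1+s/d}\le\kappa^{s/d}J_{s,d}\le\Gamma(1+s/d).
\end{equation}
The left-hand side is attained when the unit ball tiles space. The right-hand side is the performance of a random codebook. We show that the right-hand side is the asymptotically correct one for all $2$-smooth norms, and for all norms which are $2$-convex and uniformly smooth. No symmetry or product structure is needed. This is a statement about partial coverings: balls of total density $v$ leave at least a proportion $e^{-v}-o(1)$ of space uncovered. For Euclidean balls, the question of how much must stay uncovered goes back to Erd\H os, Few and Rogers~\cite{EFR}. Hoehner and Kur~\cite{HK} study its spherical version, in particular for antipodal pairs of caps.

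We do not decide the conjecture of~\cite{GLP} as an exact identity in a fixed dimension, and we do not prove that $D_{n,s}$ converges. What we prove is that all its limit points lie in a short interval, whose relative length tends to $0$ as the dimension grows.

\medskip
In Section~\ref{local} we describe the limit points of $D_{n,s}$ by means of laws on the half-line which do not depend on $P$. Section~\ref{upper} contains the proof of~(\ref{main}). In Section~\ref{lower} we establish the lower estimate for smooth norms, and in Section~\ref{sharp} we deduce the sharp rate in high dimension over the whole range $s<r+d$. Section~\ref{appli} gives an application to quadrature. The geometric input needed in Section~\ref{lower} is proved in the Appendix.

\bigskip
\noindent{\sc Notations:} $\bullet$ $\rho=r/d$, $\theta=s/d$ and $j(\theta)=\kappa^{\theta}J_{s,d}$.

\smallskip
$\bullet$ For a law $\nu$ on $[0,\infty]$, we write $\bar\nu(v)=\nu((v,\infty])$ and $M_t(\nu)=\int v^td\nu=\int_0^\infty tv^{t-1}\bar\nu(v)dv$.

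\smallskip
$\bullet$ $\Theta$ is the radial projection on the unit sphere of a uniform point of the unit ball. Thus
\begin{equation}\label{polar}
\int_{\R^d}g\,d\lambda_d=\kappa\int_\R e^x\,\E\,g(e^{x/d}\Theta)\,dx .
\end{equation}

$\bullet$ $\varphi$ is the standard normal density and $\bar\Phi(t)=\int_t^\infty\varphi$.

\section{The local laws}\label{local}

A {\em periodic set} is a set $\Lambda=A+t\mathbb Z^d$, where $A$ is a non-empty finite subset of a half-open cube of side $t$. Its density is $\delta=t^{-d}{\rm card}\,A$. With $Z$ uniform on that cube, put
\[
V_\Lambda=\kappa\,\delta\,d(Z,\Lambda)^d .
\]
The law of $V_\Lambda$ does not change when $\Lambda$ is dilated. Let $\A$ be the weak closure of these laws among the probability measures on the compact space $[0,\infty]$.

\begin{Lem}\label{adm}
$(a)$ For every $\theta>0$, $\ j(\theta)=\min_{\nu\in\A}M_\theta(\nu)$.

\smallskip\noindent
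$(b)$ Every $\nu\in\A$ has on $[0,\infty)$ a nonincreasing density bounded by $1$. If $\nu(\{\infty\})=0$, then $\nu$ is the law of a product $UW$ of independent variables, where $U$ is uniform on $[0,1]$, $W>0$ and $\E\,W^{-1}\le1$.
\end{Lem}

\noindent{\bf Proof.} $(a)$ Periodizing quantizers of the unit cube shows that $\inf_\A M_\theta\le j(\theta)$. The infimum is attained, by compactness and lower semicontinuity.

Conversely, let $\Lambda$ have density $1$ and let $\eta>0$. Let $B_\eta$ be the maximum of $\kappa\,d(\cdot,\eta^{-1/d}\mathbb Z^d)^d$. Quantize $[0,R]^d$ by the points of $\Lambda\cup\eta^{-1/d}\mathbb Z^d$ lying within distance $(B_\eta/\kappa)^{1/d}$ of it. There are at most $(1+\eta+o(1))R^d$ such points. Letting $R\to\infty$, the definition of $J_{s,d}$ gives
\begin{equation}\label{trunc}
j(\theta)\le(1+\eta)^\theta\,\E\,(V_\Lambda\wedge B_\eta)^\theta .
\end{equation}
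Since $B_\eta$ does not depend on $\Lambda$, this inequality extends to $\A$. It remains to let $\eta\to0$.

\smallskip
$(b)$ Assign each point of $\R^d$ to the lexicographically first of its nearest points in $\Lambda$. The cell of $a$ is star-shaped about $a$. Indeed, let $z$ belong to it, let $z'\in[a,z]$, and suppose $\|z'-b\|\le\|z'-a\|$. Then $\|z-b\|\le\|z-z'\|+\|z'-b\|\le\|z-a\|$. So equality holds throughout, and $b$ does not precede $a$.

If $R_a$ is the radial function of this cell, then
\[
\P(V_\Lambda\le v)=\frac1{{\rm card}\,A}\sum_{a\in A}\E\big(v\wedge\kappa\delta R_a(\Theta)^d\big).
\]
This function of $v$ is concave and at most $v$, and both properties pass to weak limits. Hence $\nu$ has a nonincreasing density $g\le1$. If $\nu(\{\infty\})=0$, let $W$ have the law $-w\,dg(w)$ on $(0,\infty)$. Then $UW$ has density $g$, and $\E\,W^{-1}=g(0+)\le1$. \cqfd

We denote the set of minimizers by
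\[
\G_\rho=\{\nu\in\A:\ M_\rho(\nu)=j(\rho)\}.
\]
The next lemma controls their moment of order $1+\rho$, which corresponds to the critical exponent $s=r+d$.

\begin{Lem}\label{ins}
Every $\nu\in\G_\rho$ satisfies $M_{1+\rho}(\nu)\le(1+\rho)\,j(\rho)$.
\end{Lem}

\noindent{\bf Remark.} Testing optimality by inserting a point is the method of~\cite{GLP}, and averaging over the inserted point appears in~\cite{ELP}. Here the average is computed without loss: the exponential law satisfies $M_{1+\rho}=(1+\rho)M_\rho$.

\medskip
\noindent{\bf Proof.} Let $\Lambda$ have density $1$ and period $t$, and let $\varepsilon>0$. Add to $\Lambda$ the periodization of $\lfloor\varepsilon(kt)^d\rfloor$ independent uniform points of $[0,kt)^d$. As $k\to\infty$, the variable $V$ of the new set converges in law to $(1+\varepsilon)(V_\Lambda\wedge T/\varepsilon)$, where $T$ is an independent standard exponential variable. Apply~(\ref{trunc}) to the new set, average over the added points and let $k\to\infty$. The resulting inequality involves a bounded continuous function of $V_\Lambda$, so it extends to $\A$. Letting $\eta\to0$, we get
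\[
j(\rho)\le(1+\varepsilon)^\rho\int_0^\infty\rho v^{\rho-1}e^{-\varepsilon v}\,\bar\nu(v)\,dv,\qquad\nu\in\A .
\]
For $\nu\in\G_\rho$ this yields
\[
\int_0^\infty\rho v^{\rho-1}\,\frac{1-e^{-\varepsilon v}}\varepsilon\,\bar\nu(v)\,dv\le\frac{1-(1+\varepsilon)^{-\rho}}\varepsilon\,j(\rho)\le\rho\,j(\rho).
\]
By monotone convergence as $\varepsilon\to0$, we obtain $\int_0^\infty v^\rho\bar\nu(v)dv\le j(\rho)$, which is the assertion. \cqfd

We now return to $P$. The following assumption rules out a loss of mass in the limit.

\medskip
\noindent$({\rm H}_{r,s})$\quad {\em The sequence $(\a_n)$ is asymptotically $L^r$-optimal, and the functions $n^{s/d}d(\cdot,\a_n)^s$ are uniformly $P$-integrable.}

\begin{Pro}\label{ui}
Let $r<s<r+d$, and let $P$ have a finite moment of some order greater than $ds/(d+r-s)$. Then every sequence of $L^r$-optimal $n$-quantizers satisfies $({\rm H}_{r,s})$.
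\end{Pro}

This is essentially~\cite[Theorem~4.3]{PS}. We include a short argument in the style of~\cite{ELP}.

\medskip
\noindent{\bf Proof.} It is shown in the proof of~\cite[Theorem~2]{GLP}, using only our standing assumptions on $P$, that $e_{n,r}(P)^r-e_{n+1,r}(P)^r=O(n^{-1-\rho})$. Let $\gamma>0$, and add to $\a_n$ a random point $y$ with density proportional to $(1+\|y\|)^{-d-\gamma}$. If $\|y-x\|\le d(x,\a_n)/2$, the cost at $x$ drops by at least $(1-2^{-r})d(x,\a_n)^r$. Moreover $d(x,\a_n)\le\|x\|+d(0,\a_n)$, and $d(0,\a_n)$ is bounded. Hence
\[
\int d(x,\a_n)^{r+d}(1+\|x\|)^{-d-\gamma}dP(x)=O(n^{-1-\rho}).
\]
Let $s<s'<r+d$. By H\"older's inequality, $D_{n,s'}$ is bounded as soon as $P$ has a finite moment of order $(d+\gamma)s'/(d+r-s')$. This holds when $\gamma$ and $s'-s$ are small, and uniform integrability follows. \cqfd

The next result localizes the problem, in the spirit of~\cite{DGLP}.

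\begin{Pro}\label{transfer}
Assume $({\rm H}_{r,s})$. Every subsequence has a further subsequence for which there is a measurable family $(\nu_x)$, with $\nu_x\in\G_\rho$ for $P^a$-a.e.\ $x$, such that
\begin{equation}\label{limit}
D_{n,s}\longrightarrow\kappa^{-\theta}\int M_\theta(\nu_x)\,f_r(x)^{-\theta}\,dP^a(x).
\end{equation}
Along this subsequence, the image of $P^a$ under $x\mapsto\kappa nf_r(x)d(x,\a_n)^d$ converges weakly to $\int\nu_x\,dP^a(x)$.
\end{Pro}

\noindent{\bf Proof.} Put $Y_n=\kappa n\,d(\cdot,\a_n)^d$. By the fundamental theorem on Young measures~\cite{B}, there are a subsequence and probability measures $\mu_x$ on $[0,\infty]$ such that
\[
\int g(x,Y_n(x))\,dx\longrightarrow\iint g(x,y)\,d\mu_x(y)\,dx
\]
whenever $g$ is measurable in $x$, continuous in $y\in[0,\infty]$ and dominated by an integrable function of $x$. When $f_r(x)>0$, let $\nu_x$ be the image of $\mu_x$ under multiplication by $f_r(x)$. The last assertion is then immediate.

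We first show that $\nu_x\in\A$. Let $x$ be a Lebesgue point of $f_r$ with $f_r(x)>0$. Assume that it is also a Lebesgue point of $z\mapsto\int\psi\,d\mu_z$ for all $\psi$ in a countable dense subset of $C([0,\infty])$. Let $C$ be a half-open cube centred at $x$, and let $c$ be the mean of $f_r$ on $C$. By the empirical measure theorem, the periodization $\Lambda_n$ of $\a_n\cap C$ has density $(c+o(1))n$. For each $B$, the functions $Y_n\wedge B$ and $(\kappa n\,d(\cdot,\Lambda_n)^d)\wedge B$ coincide on $C$ outside a boundary layer of width $O(n^{-1/d})$. So the law of $V_{\Lambda_n}$ converges to the image of $\lambda_d(C)^{-1}\int_C\mu_z\,dz$ under multiplication by $c$. This image belongs to $\A$, and it tends to $\nu_x$ as $C$ shrinks to $x$.

Let $P^{\rm sing}=P-P^a$. Truncation and Lemma~\ref{adm}$(a)$ give
\[
j(\rho)I_{r,r}=\lim_n\int Y_n^\rho\,dP\ge\int M_\rho(\nu_x)f_r(x)^{-\rho}dP^a(x)+\limsup_n\int Y_n^\rho\,dP^{\rm sing}\ge j(\rho)I_{r,r}.
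\]
Therefore $\nu_x\in\G_\rho$ for $P^a$-a.e.\ $x$, and $Y_n\to0$ in $P^{\rm sing}$-measure. Now~(\ref{limit}) follows from the uniform integrability of $(Y_n^\theta)$. \cqfd

\section{The upper estimate}\label{upper}

In this section the norm and the dimension are arbitrary.

\begin{Thm}\label{T1}
Let $0<r<s\le r+d$ and assume $({\rm H}_{r,s})$. Then
\[
Q_{r,s}(P)\le\liminf_nD_{n,s}\le\limsup_nD_{n,s}\le\Big(1+\frac{s(s-r)}{d^2}\Big)Q_{r,s}(P).
\]
\end{Thm}

\noindent{\sc Comments.} $\bullet$ By Proposition~\ref{ui}, the theorem applies to $L^r$-optimal quantizers for all $s\in(r,r+d)$ when $P$ has moments of every order, for instance when $P$ is a non-degenerate normal distribution.

\smallskip
\noindent$\bullet$ For the uniform distribution on the unit cube, $I_{r,s}=1$. So, for fixed $r<s$, the asymptotic $L^s$-error of $L^r$-optimal quantizers exceeds the best possible one by a factor $1+O(d^{-2})$. By comparison, the bounds~(\ref{zador}) locate the best possible error only up to a factor $1+O(d^{-1})$.

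\medskip
\noindent{\bf Proof.} Put $c=((1+\rho)j(\rho))^{1/\rho}$. By Proposition~\ref{transfer}, it is enough to show that every $\nu\in\G_\rho$ satisfies
\begin{equation}\label{chain}
\frac{c^\theta}{1+\theta}\le j(\theta)\le M_\theta(\nu)\le\big(1+\theta(\theta-\rho)\big)\frac{c^\theta}{1+\theta}.
\end{equation}
In the representation of Lemma~\ref{adm}$(b)$, we have $\E\,W^t=(1+t)M_t$ for $t>0$. If $W'$ is associated with an element of $\G_\theta$, then
\[
(1+\theta)j(\theta)=\E\,W'^\theta\ge(\E\,W'^\rho)^{\theta/\rho}\ge c^\theta .
\]
This is the first inequality. The second one is Lemma~\ref{adm}$(a)$.

Let $W$ be associated with $\nu$, and set $Y=W/c$. Lemmas~\ref{adm} and~\ref{ins} give
\[
\E\,Y^\rho=1,\qquad\E\,Y^{-1}\le c,\qquad\E\,Y^{1+\rho}\le\frac{2+\rho}c .
\]
The last two expectations are at least $1$ by Jensen's inequality, so $1\le c\le2+\rho$. Consider
\[
h_t(y)=\frac{y^t-1}t=\int_0^{\log y}e^{tx}dx .
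\]
As a function of $t\in\R$, this is nondecreasing. It is convex if $y\ge1$ and concave if $y\le1$. Since $-1<\rho<\theta\le1+\rho$, in both cases
\[
\frac{h_\theta-h_\rho}{\theta-\rho}\le(h_{1+\rho}-h_\rho)+\frac{h_\rho-h_{-1}}{1+\rho}.
\]
Evaluating at $Y$ and taking expectations, we find
\[
\frac{\E\,Y^\theta-1}{\theta(\theta-\rho)}\le\frac1{1+\rho}\Big(\frac{2+\rho}c+c-2\Big).
\]
The right-hand side is convex in $c$, and it equals $1$ at $c=1$ and at $c=2+\rho$. Hence $\E\,Y^\theta\le1+\theta(\theta-\rho)$, which is the last inequality in~(\ref{chain}). \cqfd

\section{The lower estimate for smooth norms}\label{lower}

From now on a norm is given on each $\R^d$. The objects $\kappa$, $j$, $\A$, $\G_\rho$ and $\Theta$ then depend on $d$. We call the sequence of norms {\em regular} if one of the following conditions holds, with $K$ independent of $d$.

\medskip
\noindent(S)\quad $\|x+y\|^2+\|x-y\|^2\le2\|x\|^2+2K\|y\|^2$ for all $x,y$.

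\smallskip
\noindent(C)\quad $\|x+y\|^2+\|x-y\|^2\ge2\|x\|^2+2K^{-1}\|y\|^2$ for all $x,y$, and
\[
\sup_d\ \sup_{\|x\|=1,\,\|y\|\le t}\big(\|x+y\|+\|x-y\|-2\big)=o(t)\quad\mbox{as }t\to0 .
\]

\noindent{\bf Example 1.} Take arbitrary $d$-dimensional subspaces of $L_p$ or of the Schatten class $S_p$. They satisfy (S) with $K=p-1$ if $2\le p<\infty$, and (C) with $K=1/(p-1)$ if $1<p\le2$ (see~\cite{BCL}). This covers the Euclidean norm and every norm $x\mapsto\|Ax\|_{\ell_p}$ with $A$ injective, such as discrete Sobolev norms.

\begin{Thm}\label{T2}
Assume that the sequence of norms is regular.

\smallskip\noindent
$(a)$ There is a sequence $\varepsilon_d\to0$ such that $\bar\nu(v)\ge e^{-v}-\varepsilon_d$ for all $\nu\in\A$ and $v\ge0$. In particular, every periodic arrangement of translates of a ball, with total density $v$, leaves a proportion at least $e^{-v}-\varepsilon_d$ of $\R^d$ uncovered.

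\smallskip\noindent
$(b)$ For every $M>0$, uniformly in $0<s\le Md$,
\[
J_{s,d}=\kappa^{-s/d}\,\Gamma(1+s/d)\Big(1-\frac sd\,o(1)\Big)\qquad\mbox{as }d\to\infty .
\]
\end{Thm}

\noindent{\sc Comments.} $\bullet$ For fixed $s$, item $(b)$ reads $\kappa^{1/d}J_{s,d}^{1/s}=1-\gamma/d+o(1/d)$, where $\gamma$ is Euler's constant.

\smallskip
\noindent$\bullet$ Some assumption on the norm is necessary. For $\ell_\infty^d$ the unit ball tiles space, and $\gamma$ has to be replaced by $1$.

\smallskip
\noindent$\bullet$ The idea of the proof is to add a small Gaussian vector to a uniform point. The point stays uniform. At the scale of the perturbation, the nearby balls become Gaussian half-spaces, each of small probability.

\medskip
We begin with an inequality for such half-spaces. For symmetric slabs, \v Sid\'ak's inequality~\cite{S} gives an exact product bound. For one-sided events with a common threshold, a sharp comparison is due to Mulgund~\cite{Mu}. We need one-sided events with unequal thresholds, and we argue by thinning.

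\begin{Lem}\label{gauss}
There is a function $\omega$, with $\omega(\varepsilon)\to0$ as $\varepsilon\to0$, which has the following property. Let $(X_a)$ be finitely many jointly Gaussian standard variables, and assume that $0<p_a:=\P(X_a>t_a)\le\varepsilon$ for all $a$. Then
\[
\P(X_a\le t_a\mbox{ for all }a)\ge\exp\Big(-\sum_ap_a\Big)-\omega(\varepsilon).
\]
\end{Lem}

\noindent{\bf Proof.} By continuity, we may assume that the covariance matrix $(c_{ab})$ is invertible. Put $w=\sum p_a$ and fix $q_0\in(2\varepsilon,1/2]$. For $q\in[q_0,1]$, define $t_a(q)$ by $\bar\Phi(t_a(q))=p_a/q$. All these thresholds are at least $\tau:=\bar\Phi^{-1}(\varepsilon/q_0)>0$. Set
\[
H(q)=\E\prod_a\big(1-q\one_{\{X_a>t_a(q)\}}\big).
\]
The probability to be estimated is $H(1)$. By Jensen's inequality,
\[
H(q_0)\ge(1-q_0)^{w/q_0}\ge e^{-w(1+q_0)}\ge e^{-w}-q_0 .
\]

Now fix $q$ and write $t_a$ for $t_a(q)$. Let $g_a(y)$ be the conditional expectation, given $X_a=y$, of the product over $b\ne a$. Since $q\varphi(t_a)t_a'(q)=\bar\Phi(t_a)$, differentiation gives
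\begin{equation}\label{der}
H'(q)=-\sum_a\int_{t_a}^\infty\big(g_a(y)-g_a(t_a)\big)\varphi(y)\,dy .
\end{equation}
Write $X_b=c_{ab}X_a+X_b'$, with $(X_b')$ independent of $X_a$. When $X_a$ increases, only the factors with $c_{ab}<0$ can increase. Hence, for $y\ge t_a$,
\[
g_a(y)-g_a(t_a)\le q\sum_{b:\,c_{ab}<0}\big(k_b(t_a)-k_b(y)\big),\qquad k_b(y)=\bar\Phi\Big(\frac{t_b+|c_{ab}|y}{\sqrt{1-c_{ab}^2}}\Big).
\]
The function $k_b$ is positive and convex on $[0,\infty)$, and $k_b(0)\le p_b/q$. So $k_b(t_a)-k_b(y)\le\frac{y-t_a}{t_a}\frac{p_b}q$, and therefore $g_a(y)-g_a(t_a)\le w(y-t_a)/t_a$.

We insert this in~(\ref{der}) and use $\int_t^\infty(y-t)\varphi(y)dy\le\bar\Phi(t)/t$. This gives $H'(q)\ge-w^2/(q\tau^2)$. Consequently, if $w\le\log(1/q_0)$,
\[
H(1)\ge e^{-w}-q_0-\tau^{-2}\log^3(1/q_0).
\]
For larger $w$ this inequality is trivial, because $e^{-w}\le q_0$. Finally, $q_0$ is arbitrarily small, and $\tau\to\infty$ as $\varepsilon\to0$ for each fixed $q_0$. \cqfd

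Regularity is used only through the next lemma, which is proved in the Appendix.

\begin{Lem}\label{window}
Assume that the sequence of norms is regular, and let $L,\eta>0$. In each dimension there are a centred Gaussian vector $G$, independent of $\Theta$, and Borel maps $m\ge0$ and $\beta$ on the unit sphere, with $\beta(u)$ a linear form, such that the following holds as $d\to\infty$. Here $\sigma(u)$ denotes the standard deviation of $\langle\beta(u),G\rangle$.

\smallskip\noindent
$(i)$ Both $\|G\|$ and $d\log\|\Theta+G\|-m(\Theta)-\langle\beta(\Theta),G\rangle$ tend to $0$ in probability.

\smallskip\noindent
$(ii)$ The laws of $(m(\Theta),\sigma(\Theta))$ are tight.

\smallskip\noindent
$(iii)$ $\limsup_d\P(\sigma(\Theta)<L)\le\eta$.
\end{Lem}

\noindent{\bf Proof of Theorem~\ref{T2}.} $(a)$ The functions $\bar\nu$ are nonincreasing and $1$-Lipschitz. So it suffices to fix $v>0$ and periodic sets $\Lambda=\Lambda_d$, and to show that every limit point $\ell$ of $\P(V_\Lambda>v)$ is at least $e^{-v}$. Dilate $\Lambda$ so that $\kappa\delta=v$. Then $\{V_\Lambda>v\}=\{d(Z,\Lambda)>1\}$, and by~(\ref{polar})
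\begin{equation}\label{camp}
\E\sum_{a\in\Lambda}g(Z-a)=v\int_\R e^x\,\E\,g(e^{x/d}\Theta)\,dx .
\end{equation}
Take a large $L$ and apply Lemma~\ref{window} with $\eta=e^{-L^2/2}$, choosing $G$ independent of $Z$. Pass to a subsequence along which $\P(V_\Lambda>v)\to\ell$ and $(m(\Theta),\sigma(\Theta))$ converges in law to some $(m_*,\sigma_*)$. Write $Z-a=e^{x_a/d}u_a$ with $\|u_a\|=1$, and define
\[
A_a=\{\|Z+G-a\|\le1\},\qquad H_a=\{x_a+m(u_a)+\langle\beta(u_a),G\rangle<0\}.
\]
Since $Z+G$ is uniform modulo the period,
\[
\P(V_\Lambda>v)=\P(\mbox{no $A_a$ occurs}),\qquad\E\sum_a\one_{A_a}=v .
\]
For $C>0$, let $N=\{a:|x_a|\le C\}$. This is a finite set which depends only on $Z$.

\smallskip
{\em Step 1: from balls to half-spaces.} For fixed $x$, we have $d\,|e^{-x/d}-1|\,\|G\|\to0$ in probability. So $(i)$ and the symmetry of $G$ give
\begin{equation}\label{lin}
d\log\|e^{x/d}\Theta\pm G\|=x+m(\Theta)\pm\langle\beta(\Theta),G\rangle+o_\P(1).
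\end{equation}
By~(\ref{camp}), applied to $Z+G$ for fixed $G$,
\[
\E\sum_{a\notin N}\one_{A_a}=v\int_{-\infty}^0e^x\,\P\big(\big|d\log\|e^{x/d}\Theta-G\|\big|>C\big)\,dx .
\]
By~(\ref{lin}) and $(ii)$, the upper limit $\chi(C)$ of this quantity tends to $0$ as $C\to\infty$. Next,
\begin{equation}\label{sym}
\E\sum_{a\in N}\one_{A_a\triangle H_a}\longrightarrow0 .
\end{equation}
Indeed, write this expectation by~(\ref{camp}) as an integral over $x\in[-C,C]$, and let $h>0$. The two events can differ only if the error in~(\ref{lin}) exceeds $h$ in absolute value, or if $|x+m(\Theta)+\langle\beta(\Theta),G\rangle|\le h$. The first case contributes $o(1)$ by dominated convergence. The second contributes at most $2hve^C$ by Fubini's theorem.

\smallskip
{\em Step 2: the half-spaces are small.} Put $p_a=\P(H_a\,|\,Z)$. By~(\ref{sym}),
\begin{equation}\label{mass}
\E\sum_{a\in N}p_a\le v+o(1).
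\end{equation}
The left-hand side equals $v\,\E\,\psi_C(m(\Theta),\sigma(\Theta))$, where
\[
\psi_C(m,\sigma)=\int_\R\int_{-C}^Ce^x\one_{\{x+m+\sigma y<0\}}\,dx\,\varphi(y)\,dy
\]
is bounded and continuous. Letting $d\to\infty$ and then $C\to\infty$, we obtain
\begin{equation}\label{fatou}
\E\,e^{-m_*+\sigma_*^2/2}\le1 .
\end{equation}
Call $a\in N$ {\em heavy} if $x_a+m(u_a)\le L\sigma(u_a)/4$. Every other $a\in N$ satisfies $p_a\le\bar\Phi(L/4)$. By~(\ref{camp}), the expected number of heavy points is at most $v\,\E(e^C\wedge e^{-m(\Theta)+L\sigma(\Theta)/4})$. In the limit this is at most
\[
v\,\E\,e^{-m_*+L\sigma_*/4}\le v\big(e^{-L^2/4}+\eta\,e^{L^2/4}\big)=2ve^{-L^2/4}.
\]
Here we used~(\ref{fatou}) on $\{\sigma_*\ge L\}$, and $(iii)$ together with $m_*\ge0$ on $\{\sigma_*<L\}$.

\smallskip
{\em Step 3: conclusion.} Conditionally on $Z$, apply Lemma~\ref{gauss} to the events $H_a$ for which $a\in N$ is not heavy and $p_a>0$. Then use Jensen's inequality and~(\ref{mass}). With Steps 1 and 2, this gives
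\[
\ell\ge e^{-v}-\omega(\bar\Phi(L/4))-2ve^{-L^2/4}-\chi(C).
\]
It remains to let $C\to\infty$ and then $L\to\infty$.

\smallskip
$(b)$ Since $\bar\nu(v)\ge1-v$, item $(a)$ gives $(e^{-v}-\bar\nu(v))_+\le\min(\varepsilon_d,v^2,e^{-v})$. So, by dominated convergence,
\begin{equation}\label{bd}
b_d:=\sup_{\nu\in\A}\ \sup_{-1\le t\le M+1}\int_0^\infty v^t\big(e^{-v}-\bar\nu(v)\big)_+dv\longrightarrow0 .
\end{equation}
Taking $\nu\in\G_\theta$ and $t=\theta-1$, we get $j(\theta)\ge\Gamma(1+\theta)-\theta b_d$. The reverse bound is~(\ref{zador}). \cqfd

\section{A sharp rate in high dimension}\label{sharp}

When $s$ is comparable to $d$, the factor in Theorem~\ref{T1} need not tend to $1$. For regular norms this loss disappears.

\begin{Thm}\label{T3}
Assume that the sequence of norms is regular, and let $M>0$. There is a sequence $\varepsilon'_d\to0$, depending only on $M$ and on the norms, with the following property. If $0<r\le Md$, $r<s\le r+d$ and $({\rm H}_{r,s})$ holds, then
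\begin{align}
&Q_{r,s}(P)\le\liminf_nD_{n,s}\le\limsup_nD_{n,s}\le\Big(1+\varepsilon_d'\,\frac{s(s-r)}{d^2}\Big)Q_{r,s}(P),\label{s1}\\
&\limsup_n\Big|\frac{D_{n,s}}{\kappa^{-s/d}\,\Gamma(1+s/d)\,I_{r,s}}-1\Big|\le\varepsilon_d'\,\frac sd .\label{s2}
\end{align}
If moreover $P=P^a$, then for every $v\ge0$
\begin{equation}\label{s3}
\limsup_n\big|P\big(x:\ \kappa nf_r(x)\,d(x,\a_n)^d>v\big)-e^{-v}\big|\le\varepsilon_d' .
\end{equation}
\end{Thm}

\noindent{\bf Proof.} Let $0<t\le M+1$ and $\nu\in\G_t$, and put $\Delta(v)=\bar\nu(v)-e^{-v}$. By~(\ref{zador}) and Lemma~\ref{ins},
\[
\int_0^\infty v^t\Delta(v)\,dv\le j(t)-\Gamma(1+t)\le0 .
\]
Together with~(\ref{bd}), this gives
\begin{equation}\label{stab}
\int_0^\infty v^t|\Delta(v)|\,dv\le2b_d .
\end{equation}
The function $\Delta$ is $1$-Lipschitz and vanishes at $0$. So if $|\Delta(v)|=h$, then $v\ge h$ and $|\Delta|\ge h/2$ on $[v,v+h/2]$. By~(\ref{stab}), $h^{t+2}\le8b_d$. As $h\le1$, it follows that
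\begin{equation}\label{unif}
|\Delta(v)|\le v\wedge h_d,\qquad h_d=(8b_d)^{1/(M+3)}\to0 .
\end{equation}
The laws $\nu_x$ have no atoms, so~(\ref{s3}) follows from~(\ref{unif}) and Proposition~\ref{transfer}.

Now let $\nu\in\G_\rho$ and $\nu'\in\G_\theta$, with associated functions $\Delta$ and $\Delta'$. The minimality of $\nu$ means that $\int_0^\infty v^{\rho-1}(\Delta-\Delta')\,dv\le0$. Hence
\[
M_\theta(\nu)-j(\theta)=\theta\int_0^\infty v^{\theta-1}(\Delta-\Delta')\,dv\le\theta\int_0^\infty|v^{\theta-1}-v^{\rho-1}|\,\big(|\Delta|+|\Delta'|\big)\,dv .
\]
The weight $|v^{\theta-1}-v^{\rho-1}|$ is at most $(\theta-\rho)v^{-1}|\log v|$ for $v\le1$. For $v\ge1$ it is at most $(\theta-\rho)v^\rho\le(\theta-\rho)v^\theta$, because $\theta-\rho\le1$. By~(\ref{stab}) and~(\ref{unif}),
\[
M_\theta(\nu)-j(\theta)\le\theta(\theta-\rho)\Big(2\int_0^1\frac{v\wedge h_d}v\,|\log v|\,dv+4b_d\Big).
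\]
The last factor tends to $0$, and $j(\theta)\ge1/(M+2)$ by~(\ref{zador}). So Proposition~\ref{transfer} yields~(\ref{s1}). Combining~(\ref{s1}) with Theorem~\ref{T2}$(b)$ gives~(\ref{s2}). \cqfd

\noindent{\bf Remark.} Assertion~(\ref{s3}) explains why the conjecture of~\cite{GLP} becomes true in high dimension. The exponent $r$ determines the point density $f_r$, but in the limit it has no influence on the local law of the error. Unlike Theorem~\ref{T1}, Theorems~\ref{T2} and~\ref{T3} come with no explicit rate in $d$.

\section{Application to quadrature formulas}\label{appli}

Let the norm be Euclidean, let $X$ have law $P$, and let $\widehat X_n$ be its nearest neighbour projection on an $L^2$-optimal $n$-quantizer. If $F$ has a Lipschitz Hessian, the error of the second-order quadrature formula for $\E\,F(X)$ considered in~\cite{GLP} is at most $[D^2F]_{\rm Lip}\,\E\|X-\widehat X_n\|^3$. The quantity available from the optimization of the grid is $\E\|X-\widehat X_n\|^2$. The following corollary, valid for every norm, converts one into the other without any unknown constant.

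\begin{Cor}
Under the assumptions of Theorem~\ref{T1}, every limit point of $D_{n,s}/D_{n,r}^{s/r}$ lies between $R_{r,s}$ and $(1+s(s-r)/d^2)R_{r,s}$, where
\[
R_{r,s}=\frac{(1+r/d)^{s/r}}{1+s/d}\,\frac{I_{r,s}}{I_{r,r}^{s/r}} .
\]
\end{Cor}

\noindent{\bf Proof.} Combine~(\ref{limit}) and~(\ref{chain}) with $D_{n,r}\to\kappa^{-\rho}c^\rho I_{r,r}/(1+\rho)$. \cqfd

\noindent{\bf Example 2.} For $P=N(0,I_d)$, the function $f_r$ is the density of $N(0,(1+r/d)I_d)$, and
\[
I_{r,s}=\big(2\pi(1+r/d)\big)^{s/2}\Big(\frac{d+r}{d+r-s}\Big)^{d/2}.
\]
In dimension $10$, for instance, we obtain for all large $n$
\[
1.085\le\frac{\E\|X-\widehat X_n\|^3}{(\E\|X-\widehat X_n\|^2)^{3/2}}\le1.119 .
\]

\section*{Appendix: proof of Lemma~\ref{window}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Choose the scalar product on $\R^d$ for which $\Theta$ has identity covariance. Let $|\cdot|$ be its norm, $\|\cdot\|_*$ the dual norm of $\|\cdot\|$, and $\xi$ a standard Gaussian vector. Under (S) or (C), the norm $\|\cdot\|$ is differentiable at every $x\ne0$. Its gradient $x^*$ satisfies $\|x^*\|_*=1$ and $\langle x^*,x\rangle=\|x\|$. Put $\Psi=\frac12\|\cdot\|^2$, so that $\nabla\Psi(x)=\|x\|x^*$. A vector $X$ with density proportional to $e^{-\Psi}$ can be written $X=R\Theta$, with $R$ independent of $\Theta$ and $\E\,R^2=d$.

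Let $T=4L^2/\eta$. Let $\Pi$ be an orthogonal projection of corank $k\le\sqrt d$, to be chosen below. We set
\[
G=\sqrt{T/d}\;\Pi\xi,\qquad m(u)=d\,\big(\E\|u+G\|-1\big),\qquad\beta(u)=d\,u^* .
\]
Then $m\ge0$ by convexity, and $\sigma(u)^2=Td\,|\Pi u^*|^2$. We shall check that
\begin{equation}\label{A1}
d\,\E|\Theta^*|^2\le K,\qquad\E\|\xi\|^2\le K,\qquad\sup_d\E\,m(\Theta)<\infty,
\end{equation}
and that
\begin{equation}\label{A2}
d\,\E\big|\Pi\big((\Theta+G)^*-\Theta^*\big)\big|^2\longrightarrow0 .
\end{equation}

These estimates imply the lemma. First,~(\ref{A1}) gives $(ii)$, and also $\E\|G\|^2\le TK/d$ by Jensen's inequality. Next, the Gaussian Poincar\'e inequality, applied for fixed $\Theta$, shows that
\[
\E\big(d(\|\Theta+G\|-1)-m(\Theta)-\langle\beta(\Theta),G\rangle\big)^2
\]
is at most $T$ times the quantity in~(\ref{A2}). In particular $d(\|\Theta+G\|-1)$ is tight, so it may be replaced by $d\log\|\Theta+G\|$. This proves $(i)$. Finally,
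\[
1=\langle\Theta^*,\Theta\rangle\le|\Pi\Theta^*|\,|\Theta|+|\Theta^*|\,|\Theta-\Pi\Theta|,
\]
and the last product has expectation at most $\sqrt{Kk/d}\to0$. So $\sigma(\Theta)\ge\sqrt{Td}/(2|\Theta|)$ with probability tending to $1$. Since $\E|\Theta|^2=d$, Markov's inequality gives $(iii)$.

\medskip
\noindent{\sc The case} (S). The function $t\mapsto\Psi(x+ty)-Kt^2\|y\|^2/2$ is concave. Since $\Psi$ is convex, it follows in the standard way that $\|\nabla\Psi(x+y)-\nabla\Psi(x)\|_*\le K\|y\|$. Hence
\begin{equation}\label{A3}
\|(u+y)^*-u^*\|_*\le(K+1)\|y\|\qquad\mbox{if }\|u\|=1\mbox{ and }u+y\neq0 .
\end{equation}
For almost every $x$, we have $\Delta\Psi(x)=\E\langle\nabla^2\Psi(x)\Theta,\Theta\rangle\le K$. Integration by parts then gives
\[
d\,\E|\Theta^*|^2=\E|\nabla\Psi(X)|^2=\E\,\Delta\Psi(X)\le K .
\]
For independent copies of $\Theta$, condition (S) gives $\E\|\Theta_1+\dots+\Theta_n\|^2\le Kn$ by induction. So $\E\|\xi\|^2\le K$ by the central limit theorem. Using (S) once more,
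\[
m(u)\le\frac d2\big(\E\|u+G\|^2-1\big)\le\frac{dK}2\,\E\|G\|^2\le\frac{K^2T}2 .
\]
This proves~(\ref{A1}).

Let $k=\lfloor\sqrt d\rfloor$. Choose $e_1,\dots,e_k$ successively, so that $e_i$ maximizes $\|\cdot\|$ among the $|\cdot|$-unit vectors orthogonal to $e_1,\dots,e_{i-1}$. Let $\Pi$ be the projection on $\{e_1,\dots,e_k\}^\perp$, and put $\zeta=\|e_k\|=\min_i\|e_i\|$. Then $\|\Pi x\|\le\zeta|x|$ for all $x$, and by duality $|\Pi y|\le\zeta\|y\|_*$ for all $y$. L\'evy's inequality for sums of independent symmetric vectors gives
\[
\zeta\,\E\max_{i\le k}|\langle\xi,e_i\rangle|\le2\,\E\|\xi\|\le2\sqrt K,
\]
so $\zeta\to0$. By~(\ref{A3}), the quantity in~(\ref{A2}) is at most $\zeta^2(K+1)^2TK$, which tends to $0$.

\medskip
\noindent{\sc The case} (C). Take for $\Pi$ the identity. If $\|y\|_*=1$, the function $\Psi-\langle y,\cdot\rangle^2/(2K)$ is convex and even. By Pr\'ekopa's theorem~\cite{Pr}, the density of $\langle y,X\rangle$ is the product of $e^{-t^2/(2K)}$ and an even log-concave function. Its variance $d|y|^2$ is therefore at most $K$. Thus, for all $x$ and $y$,
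\begin{equation}\label{A4}
|y|^2\le\frac Kd\|y\|_*^2\qquad\mbox{and, by duality,}\qquad\|x\|^2\le\frac Kd|x|^2 .
\end{equation}
This gives the first two bounds in~(\ref{A1}), and shows that $\|G\|\to0$ in probability. The second part of (C) implies that $\|(u+y)^*-u^*\|_*\to0$ as $\|y\|\to0$, uniformly in $d$ and in the unit vector $u$. So~(\ref{A2}) follows from~(\ref{A4}) and bounded convergence.

It remains to bound $\E\,m(\Theta)$. The heat equation, integration by parts and~(\ref{A4}) give
\[
\frac{\partial}{\partial t}\,\E\|X+\sqrt t\,\xi\|=\frac12\,\E\big\langle(X+\sqrt t\,\xi)^*,\nabla\Psi(X)\big\rangle\le\frac K{2d}\,\E\,R\le\frac K{2\sqrt d}.
\]
The function $g(a)=\E\|a\Theta+\sqrt T\xi\|-a$ is convex and nonincreasing on $[0,\infty)$, and $\E\,R\le\sqrt d$. Hence
\[
\frac{\E\,m(\Theta)}{\sqrt d}=g(\sqrt d)\le g(\E\,R)\le\E\,g(R)=\E\|X+\sqrt T\xi\|-\E\|X\|\le\frac{KT}{2\sqrt d},
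\]
which completes the proof. \cqfd

\end{document}
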